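\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{construct}[lem]{Construction}
\theoremstyle{definition}
\newtheorem{clm}{Claim}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{defn}[lem]{Definition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{ques}[thmA]{Question}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{outerthm}{Outerplanar Theorem}
\newtheorem*{starthm}{Star Theorem}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\vph\varphi
\newenvironment{clmproof}{\par\noindent\underline{Proof.}\space}{\hfill$\diamondsuit$\par\smallskip}

\title{Equitably Coloring Sparse Graphs from Short Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph is \emph{equitably $k$-choosable} if, from all lists of size $k$, it has a proper coloring that uses each color at most $\ceil{n/k}$ times. Earlier results of this type for forests, outerplanar graphs, and planar graphs need lists that grow with the maximum degree $\Delta$. We show that lists of constant size suffice. If $G$ has maximum average degree less than $2d$, and $k\ge 40d$, and $\Delta\le(1-20d/k)n$, then $G$ is equitably $k$-choosable. This is a list analogue of a theorem of Kostochka, Nakprasit, and Pemmaraju, and it is best possible apart from the constants $40$ and $20$. For forests with $k\ge40$, and outerplanar graphs with $k\ge80$, we find the sharp bound on $\Delta$. We also prove an Ore-type theorem for sparse graphs, which answers a question of Kierstead, Kostochka, and Xiang when $k\ge60d$. Finally, with no hypothesis on $\Delta$, lists of size $k\ge 40d$ admit an equitable coloring in which each class induces a forest.
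\end{abstract}

\section{Introduction}
A \emph{$k$-assignment} $L$ for an $n$-vertex graph $G$ gives each vertex $v$ a list $L(v)$ of $k$ colors. A proper $L$-coloring is \emph{equitable} if each color class has size at most $\ceil{n/k}$, and $G$ is \emph{equitably $k$-choosable} if every $k$-assignment admits such a coloring. Kostochka, Pelsmajer, and West~\cite{KPW} defined this notion in 2003. It is the list version of an \emph{equitable $k$-coloring}, which partitions $V(G)$ into $k$ independent sets with sizes differing by at most $1$.

Research on equitable choosability has centered on two conjectures from~\cite{KPW}. The first says that every $k>\Delta$ suffices, as in the Hajnal--Szemer\'edi Theorem~\cite{HS}. The second says that $k=\Delta\ge3$ suffices for connected graphs other than $K_{k+1}$ and, when $k$ is odd, $K_{k,k}$. (Its non-list version was recently proved by Choi and Sieniawski~\cite{CS}.) Kierstead and Kostochka~\cite{KK-list} proved the first conjecture for $\Delta\le7$. Kierstead, Kostochka, and Xiang~\cite{KKX-planar} showed that planar graphs are equitably $k$-choosable whenever $k\ge\max\{9,\Delta\}$.

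Without lists, sparse graphs need far fewer than $\Delta$ colors. Bollob\'as and Guy~\cite{BG} equitably $3$-colored every tree with $\Delta\le(n+8)/3$. In fact, for $k\ge3$ a forest has an equitable $k$-coloring exactly when each vertex lies in an independent set of size $\floor{n/k}$; see~\cite{chang,CL}. Cranston and Mahmoud~\cite{CM} extended this characterization to outerplanar graphs for $k\ge6$, and gave a related one for planar graphs for $k\ge40$. For general sparse graphs, the basic result is due to Kostochka, Nakprasit, and Pemmaraju.

\begin{thmA}[\cite{KNP}]
\label{KNP-thm}
If $G$ is $d$-degenerate and $\Delta(G)\le n/15$, then $G$ has an equitable $k$-coloring for every $k\ge16d$.
\end{thmA}

With lists much less is known. Even for forests, the best previous hypothesis that we know of is $k\ge1+\Delta/2$, from~\cite{KPW}. Lists of sizes $3$ and $4$ do suffice for certain graphs with minimum degree $2$ and at most about $5n/4$ edges~\cite{KKX-sparse}. But that work covers neither trees nor general planar graphs. This leaves the following problem.

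\begin{ques}
\label{main-ques}
Does Theorem~\ref{KNP-thm} have a list analogue? That is, is every $d$-degenerate graph equitably $k$-choosable when $k/d$ and $n/\Delta$ both exceed suitable absolute constants?
\end{ques}

We show that it does, with a much weaker hypothesis on $\Delta$. For a positive integer $d$, call $G$ \emph{$d$-sparse} if $|E(H)|<d|V(H)|$ for each nonempty subgraph $H$. All $d$-degenerate graphs are $d$-sparse, and planar graphs are $3$-sparse. Write $n=k(s-1)+p$, where $s:=\ceil{n/k}$ and $1\le p\le k$. As in~\cite{KKX-planar}, an equitable $L$-coloring is \emph{strongly equitable} if at most $p$ classes have size $s$.

\begin{mainthm}
Let $G$ be $d$-sparse, and fix $k\ge40d$. If $\Delta(G)\le(1-20d/k)n$, then $G$ has a strongly equitable $L$-coloring for every $k$-assignment $L$.
\end{mainthm}

The degree hypothesis holds whenever $\Delta\le n/2$, so this answers Question~\ref{main-ques}. Neither $40$ nor $20$ can be replaced by a constant less than $2$; see Section~\ref{large-sec}. When all lists are equal, a strongly equitable coloring is just an equitable $k$-coloring. So for $k\ge40d$ we also improve the degree bound in Theorem~\ref{KNP-thm} itself.

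For forests and outerplanar graphs we can go on to the sharp bound.

\begin{outerthm}
Let $s:=\ceil{n/k}$. The graph $G$ is equitably $k$-choosable if either
\begin{enumerate}
\item[(a)] $G$ is a forest, $k\ge40$, and $\Delta(G)\le(k-2)s+2$; or
\item[(b)] $G$ is outerplanar, $k\ge80$, and $\Delta(G)\le(k-3)s+4$.
\end{enumerate}
Both bounds on $\Delta$ are sharp, for all such $k$ and all $s\ge2$.
\end{outerthm}

One might hope to replace these degree bounds by a condition on independent sets, as in the non-list setting. But for each $k\ge3$ we construct a forest that is equitably $k$-colorable and not equitably $k$-choosable. Our methods do not reach small $k$, although for forests we expect the same degree bound there.

\begin{conj}
Part (a) of the Outerplanar Theorem holds for all $k\ge3$.
\end{conj}

If color classes may induce forests, then no bound on $\Delta$ is needed. Esperet, Lemoine, and Maffray~\cite{ELM} showed that $G$ has an equitable partition into $k$ induced forests if $G$ is planar and $k\ge4$, or if $G$ is $d$-degenerate and $k\ge3^{d-1}$. Zhang, Niu, Li, and Li~\cite{ZNLL} conjectured that $k\ge d$ suffices, and they also raised the list version of this problem. We solve the list version up to a constant factor.

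\begin{starthm}
Let $G$ be $d$-sparse, and let $L$ be a $k$-assignment with $k\ge40d$. There is a (possibly improper) $L$-coloring of $G$ in which each class has size at most $\ceil{n/k}$, all but at most $4d$ classes are independent, and each other class induces a star plus isolated vertices.
\end{starthm}

In particular, every planar graph is equitably $k$-list arborable, in the sense of Zhang~\cite{zhang}, for all $k\ge120$.

In Section~\ref{small-sec} we apply the Main Theorem to graphs with $\Delta\le2k$. Section~\ref{large-sec} contains our constructions and an overview of the proof. There we also prove the Star Theorem, assuming an ``Extension Lemma''. We prove that lemma in Section~\ref{ext-sec}, and we prove the Main Theorem and the Outerplanar Theorem in Section~\ref{main-sec}.

\section{Graphs with Small Maximum Degree}
\label{small-sec}
Two remarks will be used throughout the paper. If $n\le k$, then we can greedily give all vertices distinct colors, so we always assume that $s\ge2$. And to show that $G$ is equitably $k$-choosable, we may \emph{pad} $G$ with isolated vertices until $n=ks$. In this section we also use the following results.

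\begin{thmA}[Erd\H{o}s, Rubin, Taylor~\cite{ERT}]
\label{ERT-thm}
The complete $k$-partite graph with all parts of size $2$ has a proper $L$-coloring for every $k$-assignment $L$.
\end{thmA}

\begin{thmA}[Kierstead, Kostochka~\cite{KK-ore}]
\label{ore-thm}
If $\deg(x)+\deg(y)<2k$ for every edge $xy$ of $G$, then $G$ has an equitable $k$-coloring.
\end{thmA}

Kierstead, Kostochka, and Xiang~\cite{KKX-planar} asked for a list analogue of Theorem~\ref{ore-thm} for wide classes of graphs, and specifically for planar graphs. Part (b) below gives one for all $d$-sparse graphs when $k\ge60d$; we do not settle smaller $k$. Part (a) confirms both conjectures from~\cite{KPW} for $d$-sparse graphs when $k\ge40d$. Part (c) is a list version of a sharp bound of Kostochka and Nakprasit~\cite{KN}.

\begin{thm}
A $d$-sparse graph $G$ is equitably $k$-choosable in each of these cases:
\begin{enumerate}
\item[(a)] $k\ge40d$ and $\Delta(G)\le k$;
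\item[(b)] $k\ge60d$ and $\deg(x)+\deg(y)<2k$ for every edge $xy$;
\item[(c)] $k\ge60d$, and $G$ is $d$-degenerate, and $k\ge(\Delta(G)+d+1)/2$.
\end{enumerate}
\end{thm}
\begin{proof}
After padding, the Main Theorem applies whenever $\Delta\le(k-20d)s$. This proves (a), since $2(k-20d)\ge k$. In (b) and (c) we have $\Delta\le2k\le3(k-20d)$, so only the case $n=2k$ remains.

As in~\cite{KPW}, it now suffices to find a perfect matching in the complement $\overline G$. Indeed, $G$ is then a spanning subgraph of the graph in Theorem~\ref{ERT-thm}, and each independent set of that graph has size at most $2$. In (b), Theorem~\ref{ore-thm} provides the matching.

Suppose that in (c) no such matching exists. By Tutte's Theorem and parity, some set $T$ leaves at least $|T|+2$ components in $\overline G-T$. Pick a vertex $x$ with degree at most $d$ in $G-T$. In $G$, it is adjacent to every vertex in the other components of $\overline G-T$. These other components number at least $|T|+1$ and have at most $d$ vertices in total, so each has at most $d-|T|$ vertices. A vertex in one of them has degree at most $d-1$ in $\overline G$. Hence $\Delta(G)\ge2k-d$, a contradiction.
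\end{proof}

\section{Graphs with Large Maximum Degree}
\label{large-sec}
We first give two constructions, which show how far our hypotheses could be relaxed.

\begin{construct}
\label{sharp-construct}
Fix $s\ge2$ and $2\le t\le k$. The disjoint union of $s-2$ copies of $K_t$ and a star with $(k-t)s+2t-1$ leaves is not equitably $k$-choosable.
\end{construct}
\begin{proof}
This graph has $ks$ vertices. If all lists are equal, then every class must have size exactly $s$. But an independent set containing the center of the star has size at most $s-1$.
\end{proof}

The cases $t=2$ and $t=3$ show that the Outerplanar Theorem is sharp. When $t=2d$, the graph is $d$-sparse and has $\Delta=(1-2d/k)n+4d-1$. So the constant $20$ in the Main Theorem cannot drop below $2$. The same holds for the constant $40$, since $K_{2d}$ is $d$-sparse.

\begin{construct}
For each $k\ge3$, some forest has an equitable $k$-coloring but is not equitably $k$-choosable.
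\end{construct}
\begin{proof}
Let $s:=k^2(k+1)+1$, and let $A$ and $B$ be disjoint sets of $k$ colors. Take a star with center $v$ and $(k-1)s-k$ leaves, and give all of its vertices the list $A$. For each $\alpha\in A$, add a star whose center $x_\alpha$ has list $B$. For each $\beta\in B$, this star has $k+1$ leaves with list $(A\setminus\{\alpha\})\cup\{\beta\}$. The resulting forest has $ks$ vertices.

Vertex $v$ and the leaves of the added stars form an independent set of size $s$. The remaining vertices are also independent, so the forest has an equitable $k$-coloring. Now consider any proper coloring from the lists. Say that $v$ gets $\alpha$ and $x_\alpha$ gets $\beta$. All leaves at $v$, and at least $k+1$ leaves at $x_\alpha$, are colored from $A\setminus\{\alpha\}$. So these $k-1$ colors appear on more than $(k-1)s$ vertices.
\end{proof}

\subsection{Proof Overview}
As in~\cite{KNP}, we color the vertices of high degree first, spread them evenly among the colors, and never recolor them. We then add the other vertices one at a time. To make room we shift vertices along a path of color classes, a standard tool going back to~\cite{HS}; see also~\cite{KK-list}. If we get stuck, then there is a set $R$ of fewer than $k$ colors with the following property. For most vertices $y$, each color in $L(y)\setminus R$ appears on a neighbor of $y$.

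Without lists this is easy to rule out, since a single class would dominate most of the graph. With lists the blocking may be shared among many classes, each of them tiny. And we must color the high degree vertices before we know $R$. So we separate the colors into those that are \emph{popular} (in many lists) and those that are not. Spreading the high degree vertices ensures that, when we are stuck, every popular color is full. Each low degree vertex also reserves a few unpopular colors, and each high degree vertex picks a color that blocks few reservations. Counting reservations then shows that the popular colors cannot all be full.

The few vertices of largest degree need more care, since each may be adjacent to nearly the whole graph. Following Cranston and Mahmoud~\cite{CM}, we fill their classes at the outset. This requires many non-neighbors that share a color with the given vertex. When these might be unavailable, many vertices have lists that omit many popular colors, and we succeed by coloring such vertices last.

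\subsection{Coloring the Vertices of High Degree}
\label{setup-sec}
From now on, $G$ is $d$-sparse, $k\ge40d$, and $L$ is a $k$-assignment. Each subgraph of $G$ has a vertex of degree at most $2d-1$, so $G$ is $(2d-1)$-degenerate and $2d$-colorable. Let $a:=n/k$, and recall that $n=k(s-1)+p$ with $s\ge2$. Thus
\[
s-1<a\le s\le2(s-1)<2a.
\]

\begin{defn}
A proper partial $L$-coloring is \emph{legal} if each class has size at most $s$ and at most $p$ classes have size $s$. A color is \emph{full} if its class has size $s$, or if its class has size $s-1$ and $p$ classes already have size $s$. Otherwise the color is \emph{open}. A color is \emph{free} for a vertex $y$ if it is in $L(y)$ and appears on no neighbor of $y$.
\end{defn}

Enlarging an open class by one vertex preserves the conditions on class sizes. And as long as no class shrinks, each full color stays full.

Let $X$ be the set of vertices with degree greater than $k/5$, and let $Y:=V(G)\setminus X$. We have $|X|k/5\le|E(G)|+|E(G[X])|<dn+d|X|$, and $k/5-d\ge k/6$. Writing $\deg_Y(x)$ for $|N(x)\cap Y|$, we get
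\begin{equation}
\label{X-eq}
|X|<6da\qquad\text{and}\qquad\sum_{x\in X}\deg_Y(x)<dn.
\end{equation}
List $X$ in nonincreasing order of $\deg_Y$. Let $W$ consist of the first $4d$ vertices, or all of $X$ if $|X|<4d$.

\begin{defn}
Let $\theta:=9n/20+7da$. A color is \emph{popular} if it is in the lists of more than $\theta$ vertices of $Y$. Let $P$ be the set of popular colors, and let $\rho:=\max\{0,k-|P|\}$. For each $y\in Y$, fix a set $L^*(y)\subseteq L(y)\setminus P$ of size $\rho$. For $x\in X$ and a color $\alpha$, let
\[
c(x,\alpha):=|\{y\in N(x)\cap Y:\alpha\in L^*(y)\}|.
\]
Color $\alpha$ is \emph{cheap} for $x$ if $c(x,\alpha)\le2\rho\deg_Y(x)/k$. A vertex $y\in Y$ is \emph{unusual} if $|P\setminus L(y)|\ge k/5+4d$. Once $X$ is colored, a color is \emph{crowded} if more than $n/4$ vertices of $Y$ have a neighbor in $X$ with that color.
\end{defn}

Note that $\sum_\alpha c(x,\alpha)=\rho\deg_Y(x)$. So every set of at least $k/2$ colors contains one that is cheap for $x$. Also, every popular color is cheap for $x$.

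\begin{lem}
\label{block-lem}
Given a set $A$ of at most $4d$ colors, $G[X\setminus W]$ has a proper $L$-coloring that avoids $A$, gives each vertex a cheap color, uses each color at most $s-1$ times, and makes no color crowded.
\end{lem}
\begin{proof}
Split $X\setminus W$, in the order above, into consecutive blocks $B_1,\ldots,B_m$. Each has size $12d$, except that $B_m$ may be smaller. By~\eqref{X-eq} we have $|X|<12d(s-1)$, so $m\le s-1$.

Now color $X\setminus W$ in a degeneracy order. Each vertex avoids $A$, the colors on its at most $2d-1$ colored neighbors, and the colors already used in its block. This leaves at least $k-18d\ge k/2$ colors in its list, and we choose a cheap one. So each color is used at most once per block.

Assume that $m\ge1$, and let $B_0:=W$. For each $x\in B_i$ with $i\ge1$, the value $\deg_Y(x)$ is at most the average of $\deg_Y$ over $B_{i-1}$, and $|B_{i-1}|\ge4d$. So by~\eqref{X-eq}, the sum of $\deg_Y$ over any color class is at most $dn/(4d)=n/4$.
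\end{proof}

The next lemma finishes the coloring; we prove it in Section~\ref{ext-sec}. In its statement and proof, the words proper, legal, free, and crowded refer to the subgraph $H$. All other notions remain those defined from $G$.

\begin{lem}[Extension Lemma]
Let $H$ be a spanning subgraph of $G$, and fix $I\subseteq Y$ with $|I|\le4da$. Let $\vph$ be a legal coloring of $X\cup I$ such that each vertex of $X$ has a cheap color and at most $4d$ colors are crowded. Suppose that either
\begin{enumerate}
\item[(a)] every crowded popular color is full, or
\item[(b)] $Y\setminus I$ contains at least $3da/2$ unusual vertices.
\end{enumerate}
Then $\vph$ extends to a strongly equitable $L$-coloring of $H$.
\end{lem}

\subsection{Proving the Star Theorem}
\label{star-sec}
\begin{proof}[Proof of the Star Theorem]
Give the vertices of $W$ distinct cheap colors from their lists; this is possible since $k-4d\ge k/2$. Color $X\setminus W$ by Lemma~\ref{block-lem}, avoiding the colors on $W$. Every class has size at most $s-1$, so this coloring of $X$ is legal.

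Form $H$ from $G$ by deleting all edges between $W$ and $Y$. No color is crowded in $H$, so part (a) of the Extension Lemma applies with $I:=\emptyset$. In the resulting coloring, each monochromatic edge of $G$ has an endpoint in $W$. Each class contains at most one vertex of $W$, and the theorem follows.
\end{proof}

\section{The Extension Lemma}
\label{ext-sec}
We start with two facts about legal colorings. Both hold in every spanning subgraph of $G$.

\begin{lem}
\label{count-lem}
Suppose that a legal coloring leaves some vertex uncolored and has $f$ full colors. Then $f<k$, and at most $(k-f)a$ vertices are uncolored or have an open color.
\end{lem}
\begin{proof}
Let $m$ be the number of these vertices. If fewer than $p$ classes have size $s$, then $m=n-fs\le(k-f)a$. Otherwise $m=n-f(s-1)-p=(k-f)(s-1)$. Since $m\ge1$, in both cases $f<k$ and $m\le(k-f)a$.
\end{proof}

\begin{lem}
\label{shift-lem}
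Let $\psi$ be a legal coloring, let $M$ be a set of vertices, and let $u\in M$ be uncolored. At least one of the following holds.
\begin{enumerate}
\item[(i)] We can color $u$, and recolor some vertices of $M$, so that the coloring stays legal and no class shrinks.
\item[(ii)] There is a set $R$ of full colors with the following property. If $S:=\{u\}\cup\{y\in M:\psi(y)\in R\}$, then $R$ is exactly the set of colors that are free for some vertex of $S$.
\end{enumerate}
\end{lem}
\begin{proof}
Form a digraph on the colors, with an arc $\alpha\to\beta$ whenever $\beta$ is free for some vertex of $M$ that is colored $\alpha$. Let $R$ consist of the colors free for $u$, together with all colors reachable from them. If every color in $R$ is full, then (ii) holds.

Otherwise, take a directed path $\alpha_0\cdots\alpha_j$, possibly with $j=0$, where $\alpha_0$ is free for $u$ and $\alpha_j$ is open. Color $u$ with $\alpha_0$, and for each arc $\alpha_{i-1}\to\alpha_i$ recolor with $\alpha_i$ a vertex that witnesses the arc. Each class on the path receives one new vertex, which has no neighbor in the old class. Only the class of $\alpha_j$ changes size, and it grows by $1$. So (i) holds.
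\end{proof}

In case (ii), each color in $L(y)\setminus R$ appears on a neighbor of $y$, for every $y\in S$. So each vertex of $S$ has at least $k-|R|$ neighbors with colors outside $R$.

\begin{proof}[Proof of the Extension Lemma]
Let $M:=Y\setminus I$, and order $M$ so that its unusual vertices come last. We color the vertices of $M$ in this order by Lemma~\ref{shift-lem}(i). The colors on $X\cup I$ never change, so neither does the set of crowded colors. If we color all of $M$, then we are done.

So assume that we get stuck at a vertex $u$, and take $R$ and $S$ from Lemma~\ref{shift-lem}(ii). Let $f$ be the number of full colors at this point, and let $q:=k-|R|$. Since $u\in Y$, we have $1\le k-f\le q\le\deg(u)\le k/5$.

\begin{clm}
\label{clm1}
We have $q<3d/2$, and $|Y\setminus S|<7da$, and $|S|>n-13da$.
\end{clm}
\begin{clmproof}
By Lemma~\ref{count-lem}, the number of vertices not colored from $R$ is at most $(k-f)a+(f-|R|)s\le2qa$. Hence $|Y\setminus S|\le(4d+2q)a$, and~\eqref{X-eq} gives $|S|>(k-10d-2q)a$. So it suffices to bound $q$.

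At least $q|S|$ edges join $S$ to vertices with colors outside $R$. Since $G$ has fewer than $dka$ edges,
\[
q(k-10d-2q)<dk.
\]
The left side is concave in $q$. At $q=3d/2$ it equals $\frac{3d}2(k-13d)$, and at $q=k/5$ it equals $\frac k5(\frac{3k}5-10d)$. Both values exceed $dk$, because $k\ge40d$. As $q\le k/5$, we conclude that $q<3d/2$.
\end{clmproof}

\begin{clm}
\label{clm2}
Every popular color that is not crowded is full.
\end{clm}
\begin{clmproof}
Let $\alpha$ be open and not crowded. Since $\alpha\notin R$, each vertex of $S$ with $\alpha$ in its list has a neighbor colored $\alpha$. At most $n/4$ of these vertices have such a neighbor in $X$. The class of $\alpha$ has size at most $s-1$, so at most $(s-1)k/5<n/5$ of them have such a neighbor in $Y$. By Claim~\ref{clm1}, fewer than $n/4+n/5+7da=\theta$ vertices of $Y$ have $\alpha$ in their lists. So $\alpha$ is not popular.
\end{clmproof}

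\begin{clm}
\label{clm3}
Some popular color is open.
\end{clm}
\begin{clmproof}
Suppose not. Now $|P|\le f<k$, so $\rho=k-|P|\ge1$. We count the $\rho|S|$ pairs $(y,\alpha)$ with $y\in S$ and $\alpha\in L^*(y)$. In each pair, $\alpha$ is unpopular.

Exactly $f-|P|$ unpopular colors are full, and each lies in at most $\theta$ pairs. In every other pair $\alpha$ is open, so $y$ has a neighbor $z$ colored $\alpha$. By Lemma~\ref{count-lem}, at most $(k-f)a$ vertices have open colors. So the number of pairs with $z\in Y$ is at most $(k-f)a\cdot k/5\le(k-f)\theta$. The colors on $X$ are cheap, so by~\eqref{X-eq} the number of pairs with $z\in X$ is at most
\[
\sum_{x\in X}c(x,\vph(x))\le\frac{2\rho}k\sum_{x\in X}\deg_Y(x)\le2\rho da.
\]
Adding these three bounds gives $\rho|S|\le\rho\theta+2\rho da$. By Claim~\ref{clm1}, we get $n-13da<9n/20+9da$. This simplifies to $k<40d$, a contradiction.
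\end{clmproof}

Suppose that (a) holds. The crowded popular colors are still full, so by Claim~\ref{clm2} all popular colors are full. This contradicts Claim~\ref{clm3}.

Suppose instead that (b) holds. By Lemma~\ref{count-lem} and Claim~\ref{clm1}, the number of uncolored vertices is at most $qa<3da/2$. These vertices form a final segment of our order, so $u$ is unusual. At least $4k/5$ colors of $L(u)$ are free for $u$, and all of them are full. At least $k/5$ popular colors outside $L(u)$ are not crowded, and these are full by Claim~\ref{clm2}. Thus $f\ge k$, which contradicts Lemma~\ref{count-lem}.
\end{proof}

\section{Proving the Main Theorem}
\label{main-sec}
So far we have used no bound on $\Delta$. We need it now, to fill the classes that contain the vertices of largest degree.

\subsection{Sparse Graphs}
\begin{proof}[Proof of the Main Theorem]
First suppose that at least $3da/2$ vertices are unusual. Color $X$ as in Section~\ref{star-sec}. Only the colors on $W$ can be crowded. So we finish by part (b) of the Extension Lemma, with $H:=G$ and $I:=\emptyset$.

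Now assume that fewer than $3da/2$ vertices are unusual. We handle the vertices $w\in W$ one at a time. Each gets a new cheap color, which we may also give to at most $s-1$ vertices of $Y$. When we reach $w$, more than $k-4d$ colors of $L(w)$ are unused. If at least $k/2$ of these are unpopular, then we give $w$ a cheap one among them and move on.

Otherwise, the set $Q$ of unused popular colors in $L(w)$ has $|Q|>k/2-4d$. Let $Z$ consist of the vertices of $Y$ that are uncolored, not unusual, and not adjacent to $w$. By hypothesis $|V(G)\setminus N(w)|\ge20da$. So~\eqref{X-eq} gives
\[
|Z|\ge20da-6da-4da-\tfrac32da>8da.
\]
The list of each vertex in $Z$ omits fewer than $k/5+4d$ colors of $Q$. Since $k\ge40d$, we have $k/5+4d\le\frac34(k/2-4d)<\frac34|Q|$. By averaging, some $\alpha\in Q$ is in the lists of more than $2da$ vertices of $Z$. As $G$ is $2d$-colorable, these vertices include an independent set $J$ with $|J|>a>s-1$. We color $w$ with $\alpha$, which is cheap because it is popular. We then give $\alpha$ to vertices of $J$, one at a time, until $\alpha$ is full.

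After handling all of $W$, let $I$ be the set of colored vertices in $Y$. Note that $|I|\le4d(s-1)\le4da$. Color $X\setminus W$ by Lemma~\ref{block-lem}, avoiding the colors on $W$. The resulting coloring of $X\cup I$ is legal. Each crowded color appears on $W$, and each popular color on $W$ is full. So we finish by part (a) of the Extension Lemma, with $H:=G$.
\end{proof}

\subsection{Forests and Outerplanar Graphs}
For the sharp bounds, it remains to treat a vertex that is adjacent to most of the graph. Here we can predict the set $R$ at which we might get stuck. Each non-neighbor then requests a color outside this set, and we grant enough requests by a random greedy coloring. This use of randomness is in the spirit of the work on flexibility by Dvo\v{r}\'ak, Norin, and Postle~\cite{DNP}.

\begin{proof}[Proof of the Outerplanar Theorem]
Sharpness follows from Construction~\ref{sharp-construct}. Let $d:=1$ in case (a) and $d:=2$ in case (b). So $G$ is $d$-degenerate, $k\ge40d$, and $\Delta\le(k-d-1)s+2d$. Pad $G$ so that $n=ks$. While some vertex is uncolored, a color is now full exactly when it is used $s$ times. By the Main Theorem, we may assume that some vertex $v$ has $\deg(v)>(k-20d)s$. Letting $T:=V(G)\setminus N[v]$, we have
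\[
(d+1)(s-2)+1\le|T|\le20ds-2.
\]

Since $G$ contains no $K_{2,3}$, each vertex other than $v$ has at most $2$ neighbors in $N(v)$. Let $U$ consist of $T$ and all vertices of $N(v)$ with at least $10$ neighbors in $T$. Now $|U|\le|T|+2|T|/10$, so $|U|+1<24ds$. Let $M:=N(v)\setminus U$. We have $|M|>(k-24d)s\ge16s$, and each vertex of $M$ has degree at most $1+2+9=12$.

Color $v$ with any $\alpha\in L(v)$. If more than half of the vertices in $M$ have the same list, and this list contains $\alpha$, then form $C$ by deleting $\alpha$ from it. Otherwise, let $C:=L(v)\setminus\{\alpha\}$. In both cases $|C|=k-1$ and $\alpha\notin C$.

\begin{clm}
\label{clm4}
We can extend to a legal coloring of $U\cup\{v\}$ in which at least $s$ vertices have colors outside $C$.
\end{clm}
\begin{clmproof}
For each $x\in T$, fix a \emph{request} $r(x)\in L(x)\setminus C$. Order $U$ so that each vertex has at most $d$ earlier neighbors in $U$. We color $U$ randomly in this order, and we maintain that each vertex of $U$ receives each color with probability at most $1/(d+1)$.

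Consider the next vertex $x$. If $x\in T$, let $\pi_x$ be the unconditional probability that $r(x)$ is free for $x$ at this step. By the union bound, $\pi_x\ge1/(d+1)$. When $r(x)$ is free, we give it to $x$ with probability $1/((d+1)\pi_x)$. So the request is granted with probability exactly $1/(d+1)$.

If $x\notin T$, or if its request is not granted, then we color $x$ by the following \emph{default rule}. Choose uniformly among the colors that are free for $x$, are so far used fewer than $s$ times, and differ from $\alpha$ and (if $x\in T$) from $r(x)$. Fewer than $24d$ colors are used $s$ or more times, so we have at least $k-d-24d-2\ge d+1$ choices. Thus the bound on probabilities is maintained, and the coloring is proper.

The expected number of granted requests is $|T|/(d+1)>s-2$. So in some outcome, at least $s-1$ vertices of $U$ have colors outside $C$. Follow this outcome only until exactly $s-1$ of them do. Counting $v$, exactly $s$ vertices now have colors outside $C$. Colors in $C$ come only from the default rule, so no color is used more than $s$ times. Color the rest of $U$, in order, by the default rule.
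\end{clmproof}

Starting from Claim~\ref{clm4}, we color the vertices of $M$ one at a time by Lemma~\ref{shift-lem}(i). Suppose that we get stuck at $u$. Take $R$ and $S$ from Lemma~\ref{shift-lem}(ii), and let $q:=k-|R|$. We have $1\le q\le\deg(u)\le12$. Also $\alpha\notin R$, since $\alpha$ is free for no vertex of $M$. Exactly $qs$ vertices are not colored from $R$, so $|S|\ge|M|-qs>4s$.

Each vertex of $S$ has at least $q-1$ neighbors, other than $v$, with colors outside $R$. Each such neighbor is adjacent to at most $2$ vertices of $S$. Hence $(q-1)|S|\le2qs$, which forces $q=1$.

If $y\in S$ and $L(y)\ne R\cup\{\alpha\}$, then $y$ has a neighbor other than $v$ with a color outside $R$. So there are at most $2s$ such vertices $y$. Since $|M\setminus S|\le s$, all but at most $3s$ vertices of $M$ have the list $R\cup\{\alpha\}$. This is more than half of $M$, so $R=C$. But now $(k-1)s$ vertices have colors in $C$, at least $s$ vertices have colors outside $C$, and $u$ is uncolored. This contradicts $n=ks$.
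\end{proof}

\end{document}
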